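\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Part}{Part}

\newcommand\s{\subseteq}
\newcommand\pkl{\mathcal P_\kappa\lambda}
\newcommand\tail{\mathrm{tail}}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}

\begin{document}
\title[Strong compactness and the partition property]{The partition property can fail at a strongly compact cardinal}
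\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Relative to a supercompact cardinal, we show that strong compactness does not imply Jech's two-cardinal partition property.
    In our model $\kappa$ is strongly compact, and some colouring of the increasing pairs from $\mathcal P_\kappa(\kappa^{+\omega})$ with $\kappa$ colours takes every colour on every cofinal set.
\end{abstract}
\maketitle

\section{Introduction}
Weak compactness can be defined by a tree property or by a partition property.
Jech \cite{Jech} extended both properties from $\kappa$ to the set $\pkl$ of subsets of $\lambda$ of size less than $\kappa$.
For $Z\s\pkl$, put $[Z]^2:=\{(x,y)\in Z\times Z\mid x\subsetneq y\}$.
The \emph{partition property} $\Part(\kappa,\lambda)$ states that every $F:[\pkl]^2\rightarrow 2$ is constant on $[Z]^2$ for some cofinal $Z\s\pkl$.

The tree property generalizes as one would expect: an inaccessible $\kappa$ is strongly compact iff the two-cardinal tree property holds for all $\lambda\ge\kappa$ \cite{Jech}.
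The partition property has been harder to place.
Menas \cite{Menas} proved that a supercompact $\kappa$ satisfies $\Part(\kappa,\lambda)$ for all $\lambda\ge\kappa$.
Magidor \cite{Magidor} proved that the version with stationary homogeneous sets implies supercompactness.
Matet \cite{Matet} proved that if $\Part(\kappa,\lambda)$ holds for all $\lambda\ge\kappa$, then $\kappa$ is strongly compact.

There are also positive results for a single $\lambda$.
Jech and Shelah \cite{JechShelah} proved $\Part(\omega,\omega_1)$.
For uncountable $\kappa$, the property follows from forms of ineffability, and from a degree of strong compactness combined with a large covering number for category; see \cite{Matet,MatetUsuba}.
To our knowledge, the converse of Matet's theorem has remained open.

\begin{q}\label{qpart}
    If $\kappa$ is strongly compact, does $\Part(\kappa,\lambda)$ hold for every $\lambda\ge\kappa$?
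\end{q}

We show that it need not, even if a homogeneous set is only asked to omit one of $\kappa$ many colours.

\begin{mainthm}\label{thma}
    Assume $\gch$, let $\kappa$ be supercompact, and let $\lambda:=\kappa^{+\omega}$.
    In some forcing extension, $\kappa$ is strongly compact, $\lambda$ is still $\kappa^{+\omega}$, and there is $F:[\pkl]^2\rightarrow\kappa$ that maps $[Z]^2$ onto $\kappa$ for every cofinal $Z\s\pkl$.
    In particular, $\Part(\kappa,\kappa^{+\omega})$ fails there.
\end{mainthm}

The colouring comes from an idea in You's recent proof \cite{You} that $\gch$ below a strongly compact cardinal implies $\gch$.
Given an embedding $j:V\rightarrow M$, You takes a cover of $j[\lambda]$ whose $M$-cardinality $d$ is least.
Every set in $M$ that contains $\lambda$ many points of $j[\lambda]$ then has size at least $d$, and what $M$ knows about $d$ can be used to count.
We use minimality in the same way.
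It gives a lower bound $d$ for the sizes of the traces of cofinal sets, while the size of the cover bounds the number of traces that need attention.
The new difficulty is that the colouring must be defined before the embedding is chosen, so it cannot be told which cover to use.
We get around this with a greedy search that finds a sufficiently minimal cover for every embedding at once.

Other consequences of supercompactness have been separated from strong compactness by Krueger \cite{Krueger}, Apter \cite{Apter}, and Sakai and Torres \cite{SakaiTorres}.
Our forcing is assembled from familiar parts: a Laver-guided iteration \cite{Laver}, Shelah's good points (see \cite{CFM}), and the recovery of an ultrafilter from a generic embedding, as in \cite{ADU}.
That large objects can be coded by members of $\pkl$ when $\cf(\lambda)<\kappa$ is also well known; see \cite{Usuba}.

\section{Preliminaries}\label{sec:prelim}

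We refer to \cite{Kanamori} for large cardinals and to \cite{Cummings} for iterated forcing and the lifting of embeddings.
As usual, $\kappa$ is \emph{$\lambda$-strongly compact} iff $\pkl$ carries a fine $\kappa$-complete ultrafilter.
In that case the ultrapower $j:V\rightarrow M$ has critical point $\kappa$, and some member of $j(\pkl)$ includes $j[\lambda]$.
If $\kappa$ is strongly compact, then every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter.

For $f,g:\omega\rightarrow\mathrm{Ord}$, we write $f<^*g$ iff $f(n)<g(n)$ for all but finitely many $n$.
We let $\Add(\alpha,\nu)$ be the poset of partial functions from $\nu$ to $\alpha$ of size less than $\alpha$.
For inaccessible $\alpha$ it is ${<}\alpha$-closed and $\alpha^+$-cc.
A poset is \emph{$\nu$-strategically closed} iff the player who moves at even stages, including limits, can keep the usual descending game going through stage $\nu$.
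Such a poset adds no $\nu$-sequences of ordinals.

\begin{defn}\label{dB}
    For cardinals $\nu,\tau,\sigma$, the statement $\mathrm B(\nu,\tau,\sigma)$ says:
    for every family $\mathcal E$ of at most $\nu$ sets, each of size at least $\tau$,
    there is $g:\bigcup\mathcal E\rightarrow\sigma$ with $g[E]=\sigma$ for all $E\in\mathcal E$.
\end{defn}

For infinite $\tau$, $\mathrm B(\tau,\tau,\tau)$ holds by Bernstein's argument:
list the pairs $(E,\gamma)\in\mathcal E\times\tau$ in order type at most $\tau$, and for each pair give the value $\gamma$ to a point of $E$ that has not been used yet.

\begin{defn}\label{dS}
    Let $\langle f_\xi\mid\xi<\gamma\rangle$ be $<^*$-increasing.
    A limit ordinal $\delta\le\gamma$ is \emph{good} iff there are an unbounded $C\s\delta$ and $m<\omega$ such that $f_\xi(n)<f_\zeta(n)$ for all $\xi<\zeta$ in $C$ and all $n\ge m$.

    For $\alpha$ inaccessible and $A\s\alpha$, the poset $\mathbb S(\alpha,A)$ is ordered by end-extension.
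    Its conditions are the empty sequence and the $<^*$-increasing sequences $\langle f_\xi\mid\xi\le\gamma\rangle$ in $\prod_{n<\omega}\alpha^{+n}$, with $\gamma<\alpha^{+\omega+1}$, in which $\delta\le\gamma$ is good whenever
    \begin{equation}\label{eqreq}
        \omega<\cf(\delta)<\alpha\quad\text{and}\quad\cf(\delta)\notin\{\beta^{+\omega+1}\mid\beta\in A\}.
    \end{equation}
\end{defn}

The following two lemmas use only standard arguments.

\begin{lemma}\label{lS}
    Let $\alpha$ be inaccessible, $A\s\alpha$ and $\mu:=\alpha^{+\omega}$. Assume $2^\mu=\mu^+$.
    \begin{enumerate}
        \item $\mathbb S(\alpha,A)$ has size $\mu^+$ and is $\alpha^{+m}$-strategically closed for every $m<\omega$. It adds no $\mu$-sequences of ordinals and preserves cofinalities.
        \item The union of a generic filter is a sequence $\langle f_\xi\mid\xi<\mu^+\rangle$.
              In the extension, suppose that $\tau<\alpha$ is an infinite cardinal which is not $\beta^{+\omega}$ for any $\beta\in A$.
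              Then every $T\s\omega\times\mu$ of size $\tau$ includes at most $\tau$ of the functions $f_\xi$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) The size is computed from $2^\mu=\mu^+$.
    Fix $m$, and let $0<\iota\le\alpha^{+m}$ be an even stage of the game.
    Let $\gamma_\eta$ be the last index of the condition played at stage $\eta$, for $0<\eta<\iota$.
    The even player takes the union of the conditions played so far and appends the function $f$ given by
    $$f(n):=\sup\{f_{\gamma_\eta}(n)+1\mid 0<\eta<\iota\}\quad\text{for }n>m,$$
    and $f(n):=0$ for $n\le m$.
    This function is in $\prod_n\alpha^{+n}$ and is $<^*$-above all the earlier ones.
    If $\iota$ is a limit, then the new last index is good, as witnessed by $m+1$ and the indices $\gamma_\eta$ for even $\eta<\iota$.
    So the move is legal.

    It follows that no sequences of ordinals of length less than $\mu$ are added.
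    Since $\mu$ is singular, none of length $\mu$ are added either.
    Cofinalities above $\mu^+$ are preserved because the poset has size $\mu^+$.

    (2) Every condition has two incompatible extensions, so the generic sequence is not in the ground model.
    By (1), its length must be $\mu^+$.

    Suppose that $f_\zeta\s T$ for all $\zeta$ in a set $X\s\mu^+$ of order type $\tau^+$.
    Then $\delta:=\sup X$ satisfies \eqref{eqreq}, so it is good, as witnessed by some $C$ and $m$.
    For $\iota<\tau^+$, choose $\xi_\iota<\zeta_\iota<\xi'_\iota$ with $\xi_\iota,\xi'_\iota\in C$ and $\zeta_\iota\in X$, all above the ordinals chosen earlier.
    Pick $n_\iota\ge m$ with
    $$f_{\xi_\iota}(n_\iota)<f_{\zeta_\iota}(n_\iota)<f_{\xi'_\iota}(n_\iota).$$
    Some $n$ equals $n_\iota$ for $\tau^+$ many $\iota$.
    For these $\iota$ the values $f_{\zeta_\iota}(n)$ are strictly increasing, so $|T|>\tau$.
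\end{proof}

\begin{lemma}\label{ldescend}
    Let $\kappa$ be strongly compact, let $\mathbb Q:=\Add(\kappa,\nu)$, and let $V'$ be a forcing extension of $V$ with no new $\kappa$-sequences of ordinals.
    Let $\mu\ge\kappa$.
    Suppose that, over $V'$, $\mathbb Q$ forces that there is a fine ultrafilter on $\mathcal P(\mathcal P_\kappa\mu)^{V'}$ which is closed under intersections of those sequences of length less than $\kappa$ that lie in $V'$.
    Then $\kappa$ is $\mu$-strongly compact in $V'$.
\end{lemma}
\begin{proof}
    Work first in $V$, and let $\mathbb B$ be the algebra of regular open subsets of $\mathbb Q$.
    The dense open sets generate a $\kappa$-complete filter on the set $\mathbb Q$.
    Extend it to a $\kappa$-complete ultrafilter $W$.
    Meets in $\mathbb B$ are intersections, and the union of a member of $\mathbb B$ with its Boolean complement is dense open.
    Hence $W\cap\mathbb B$ is a $\kappa$-complete ultrafilter on $\mathbb B$.

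    In $V'$ the poset $\mathbb Q$ is unchanged and still $\kappa^+$-cc, so all its antichains are in $V$.
    Every regular open set is the join of an antichain.
    Therefore $\mathbb B$ is still the Boolean completion of $\mathbb Q$, and $W\cap\mathbb B$ is still a $\kappa$-complete ultrafilter on it.

    In $V'$, let $\dot U$ name an ultrafilter as in the hypothesis.
    The map $X\mapsto\|\check X\in\dot U\|$ is a $\kappa$-complete homomorphism from $\mathcal P(\mathcal P_\kappa\mu)$ to $\mathbb B$.
    It sends $\{y\mid\alpha\in y\}$ to $1$ for each $\alpha<\mu$.
    The preimage of $W\cap\mathbb B$ is thus a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa\mu$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The main step is a $\zfc$ lemma that builds the colouring from an economical coding of $\lambda$-sequences by small sets.

\begin{lemma}\label{lcolour}
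    Let $\kappa<\lambda$ be cardinals with $\kappa$ $\lambda$-strongly compact, and let $I$ be the set of injections from $\lambda$ to $\pkl$.
    Suppose that we are given a map $a:I\rightarrow\pkl$ and, for each infinite cardinal $\tau<\kappa$, a nonzero cardinal $\sigma_\tau\le\tau$.
    For $T\in\pkl$, put
    $$\nu(T):=|\{e\in I\mid a(e)\s T\}|.$$
    Assume that:
    \begin{enumerate}
        \item[(a)] $\nu(T)<\kappa$ for every $T\in\pkl$;
        \item[(b)] $\mathrm B(\nu(T),|T|,\sigma_{|T|})$ holds for every infinite $T\in\pkl$;
        \item[(c)] for every $\gamma<\kappa$, we have $\sigma_\tau>\gamma$ for all large enough $\tau<\kappa$.
    \end{enumerate}
    Then there is $F:[\pkl]^2\rightarrow\kappa$ that maps $[Z]^2$ onto $\kappa$ for every cofinal $Z\s\pkl$.
\end{lemma}
\begin{proof}
    For each $y\in\pkl$ we split the proper subsets of $y$ into layers, and colour each layer separately.
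    We then show that, in an ultrapower, the first layer to meet the range of $j$ carries a minimal cover of $j[\lambda]$.

    Fix $y\in\pkl$.
    By recursion on $i$ we define pairwise disjoint nonempty sets $Y_i$ of proper subsets of $y$.
    At stage $i$, let
    \begin{align*}
        R_i & :=\{x\mid x\subsetneq y\}\setminus\bigcup\nolimits_{k<i}Y_k, \\
        I_i & :=\{e\in I\mid a(e)\s x\text{ for some }x\in R_i\}.
    \end{align*}
    If $I_i$ is empty, the recursion stops.
    Otherwise choose $e_i\in I_i$ for which $|e_i^{-1}[R_i]|$ is least, and put
    $$T_i:=e_i^{-1}[R_i],\qquad Y_i:=\{x\in R_i\mid a(e_i)\s x\}.$$
    Each $Y_i$ is nonempty, so the recursion does stop.
    As $e_i$ is injective and $\kappa$ is inaccessible, $|T_i|\le2^{|y|}<\kappa$. Thus $T_i\in\pkl$.

    If $T_i$ is infinite, consider the family
    $$\mathcal E_i:=\bigl\{\ran(e)\cap Y_i\bigm| e\in I,\ a(e)\s T_i,\ |\ran(e)\cap Y_i|\ge|T_i|\bigr\}.$$
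    It has at most $\nu(T_i)$ members.
    By (b), we may choose $g_i:Y_i\rightarrow\sigma_{|T_i|}$ that maps each member of $\mathcal E_i$ onto $\sigma_{|T_i|}$.
    Put $F(x,y):=g_i(x)$ if $x\in Y_i$ and $T_i$ is infinite, and put $F(x,y):=0$ for all other $x\subsetneq y$.
    We fix all these choices as a function of $y$.

    Now let $Z\s\pkl$ be cofinal.
    Let $j:V\rightarrow M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $\pkl$.
    Since $j(Z)$ is cofinal in $j(\pkl)$, there is $y\in j(Z)$ with $j[\lambda]\s y$.
    From here on, $R_i,I_i,e_i,T_i,Y_i,\mathcal E_i,g_i$ denote the objects that the image of our construction attaches to this $y$ in $M$.

    Call a set \emph{standard} iff it is $j(x)$ for some $x\in\pkl$.
    Since $j(x)=j[x]$, every standard set is a proper subset of $y$.
    For any $e\in I$, the standard set $j(a(e))=j(a)(j(e))$ must be removed before the recursion stops.
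    So there is a least $i$ such that $Y_i$ contains a standard set, say $j(x_0)$.
    Put $d:=|T_i|^M$.

    \begin{claim}\label{clmin}
        The following hold.
        \begin{enumerate}
            \item $e_i=j(e')$ for some $e'\in I$.
            \item $j[\lambda]\s T_i$.
            \item $|\ran(j(e))\cap R_i|^M\ge d$ for every $e\in I$.
        \end{enumerate}
    \end{claim}
    \begin{proof}
        (1) We have $j(a)(e_i)\s j(x_0)$, so $e_i\in j(J)$, where $J:=\{e\in I\mid a(e)\s x_0\}$.
        By (a), $|J|<\kappa$, and hence $j(J)=j[J]$.

        (2) By the choice of $i$, every standard set belongs to $R_i$.
        For $\alpha<\lambda$, the set $e_i(j(\alpha))=j(e'(\alpha))$ is standard. So $j(\alpha)\in T_i$.

        (3) The set $j(a)(j(e))$ is standard, so it belongs to $R_i$. Hence $j(e)\in I_i$.
        As $j(e)$ is injective, the minimality of $e_i$ gives
        $$|\ran(j(e))\cap R_i|^M=|j(e)^{-1}[R_i]|^M\ge|e_i^{-1}[R_i]|^M=d.\qedhere$$
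    \end{proof}

    The members of $Z$ that include $a(e')$ have union $\lambda$, and each has size less than $\kappa$.
    Since $\kappa<\lambda$, there are at least $\lambda$ of them.
    So we may fix $e\in I$ such that $e(\alpha)\in Z$ and $a(e')\s e(\alpha)$ for all $\alpha<\lambda$.

    By elementarity, every member of $\ran(j(e))$ includes $j(a)(e_i)$.
    Therefore
    $$E:=\ran(j(e))\cap R_i=\ran(j(e))\cap Y_i.$$
    By Claim~\ref{clmin}(3), $|E|^M\ge d$.
    By Claim~\ref{clmin}(2), $d\ge\lambda$ and
    $$j(a)(j(e))=j[a(e)]\s j[\lambda]\s T_i.$$
    Hence $E\in\mathcal E_i$.

    Let $\gamma<\kappa$.
    Since $d>\kappa$, clause (c) and elementarity show that the number of colours used by $g_i$ is greater than $\gamma$.
    So there is $x\in E$ with $j(F)(x,y)=\gamma=j(\gamma)$.
    Here $x\subsetneq y$, and both $x$ and $y$ belong to $j(Z)$.
    By elementarity, $F$ takes the value $\gamma$ on $[Z]^2$.
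\end{proof}

It remains to force the hypotheses of Lemma~\ref{lcolour} while keeping $\kappa$ strongly compact.
A generic sequence for $\mathbb S(\kappa,A)$ will supply the codes.
It leaves too many codes only inside sets of size $\alpha^{+\omega}$ with $\alpha\in A$, and for those sizes Cohen subsets of $\alpha$ will give (b).

\begin{proof}[Proof of Theorem~\ref{thma}]
    Fix a Laver function $\ell:\kappa\rightarrow V_\kappa$ \cite{Laver}.
    Thus, whenever $\theta\ge\kappa$ is a cardinal and the transitive closure of $x$ has size at most $\theta$, there is $j:V\rightarrow M$ with $\crit(j)=\kappa$, $j(\kappa)>\theta$, ${}^\theta M\s M$ and $j(\ell)(\kappa)=x$.
    Let
    $$A:=\{\alpha<\kappa\mid\alpha\text{ is Mahlo},\ \ell[\alpha]\s V_\alpha,\ \ell(\alpha)\in\{1\}\times\mathrm{Ord}\}.$$
    If $j$ is as above with $j(\ell)(\kappa)=(\varepsilon,\theta)$ and $\varepsilon<2$, then
    \begin{equation}\label{eqA}
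        j(A)\cap\kappa=A,\qquad j(A)\cap(\kappa,\theta]=\emptyset,\qquad \kappa\in j(A)\iff\varepsilon=1.
    \end{equation}

    Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that forces with
    $$\mathbb S(\alpha,A\cap\alpha)*\Add(\alpha,\alpha^{+\omega+2})$$
    at each stage $\alpha\in A$, and is trivial at the other stages.
    We use the usual facts about such iterations \cite{Cummings}.
    For $\alpha\in A\cup\{\kappa\}$, the initial segment $\mathbb P_\alpha$ has size at most $\alpha$, is $\alpha$-cc, and keeps $\alpha$ inaccessible.
    So $\gch$ holds at and above $\alpha$ after forcing with it, and Lemma~\ref{lS} applies.
    The part of the iteration after stage $\alpha$ is $\nu$-strategically closed for every $\nu$ below its first nontrivial stage.

    Let $G$ be $\mathbb P$-generic over $V$.
    In $V[G]$, put $\mathbb S:=\mathbb S(\kappa,A)$ and $\mathbb Q:=\Add(\kappa,\lambda^{++})$.
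    Let $H$ be $\mathbb S$-generic over $V[G]$, with union $\langle f_\xi\mid\xi<\lambda^+\rangle$.
    Our model is $V[G][H]$.
    Cardinals and $\gch$ at and above $\kappa$ are preserved in it.

    \begin{claim}\label{clsc}
        $\kappa$ is strongly compact in $V[G]$ and in $V[G][H]$.
    \end{claim}
    \begin{proof}
        Let $\mu\ge\lambda^{++}$ be regular and let $\theta:=\mu^+$.
        In both models $\mathcal P_\kappa\mu$ has exactly $\theta$ subsets.

        First take $j:V\rightarrow M$ with ${}^\theta M\s M$, $j(\kappa)>\theta$ and $j(\ell)(\kappa)=(0,\theta)$.
        By \eqref{eqA}, $j(\mathbb P)$ factors as $\mathbb P*\mathbb P_\tail$, where $\mathbb P_\tail$ is $\theta$-strategically closed in $M[G]$.
        Force $G_\tail$ over $V[G]$, and lift to $j:V[G]\rightarrow M[G][G_\tail]$.
        Let $\vec X=\langle X_\eta\mid\eta<\theta\rangle\in V[G]$ list the subsets of $\mathcal P_\kappa\mu$.
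        Since $j\restriction\theta\in M$, the set
        \begin{equation}\label{eqN}
            N:=\{\eta<\theta\mid j[\mu]\in j(\vec X)_{j(\eta)}\}
        \end{equation}
        is in $M[G][G_\tail]$, and hence in $M[G]\s V[G]$.
        So $\{X_\eta\mid\eta\in N\}$ is a fine $\kappa$-complete ultrafilter in $V[G]$.
        As $\mu$ was arbitrarily large, $\kappa$ is strongly compact in $V[G]$.

        Next take $j:V\rightarrow M$ with ${}^\theta M\s M$, $j(\kappa)>\theta$ and $j(\ell)(\kappa)=(1,\theta)$.
        The model $M[G]$ is closed under $\theta$-sequences in $V[G]$, so it computes $\mathbb S$ and $\mathbb Q$ correctly.
        By \eqref{eqA}, $j(\mathbb P)$ factors as $\mathbb P*\mathbb S*\mathbb Q*\mathbb P_\tail$, with $\mathbb P_\tail$ again $\theta$-strategically closed.
        Let $c$ be any $\mathbb Q$-generic over $V[G][H]$.
        Force $G_\tail$ over $V[G][H][c]$, and lift to
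        $$j:V[G]\rightarrow M_1:=M[G][H][c][G_\tail].$$

        We need a master condition for $H$.
        Fix a bijection $b:\lambda^+\rightarrow\mathbb S$ in $V[G]$.
        All of $b$, $j(b)$, $j\restriction\lambda^+$ and $H$ are in $M_1$, so $j[H]\in M_1$.
        Its union $q_0$ is a $<^*$-increasing sequence of length $\delta:=\sup j[\lambda^+]$, and $\delta<j(\lambda^+)$.
        Define $h(n):=\sup j[\kappa^{+n}]$.
        Then $h\in M$, and $h(n)<j(\kappa^{+n})$ for all $n$.
        Each $j(f_\xi)$ is pointwise below $h$, so $h$ is $<^*$-above every entry of $q_0$.

        Let $q$ be $q_0$ with $h$ appended at index $\delta$.
        Every ordinal below $\delta$ meets the goodness requirement of $j(\mathbb S)$, since it lies in the domain of some $j(p)$ with $p\in H$.
        In $M_1$ we have $\cf(\delta)=\lambda^+=\kappa^{+\omega+1}$ and $\kappa\in j(A)$.
        So \eqref{eqreq} places no requirement on $\delta$ itself.
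        Thus $q$ is a condition in $j(\mathbb S)$ that extends every member of $j[H]$.

        Force $H^*\s j(\mathbb S)$ below $q$, and lift to $j:V[G][H]\rightarrow M_1[H^*]$.
        Let $\vec X\in V[G][H]$ now list the subsets of $\mathcal P_\kappa\mu$ in $V[G][H]$, and define $N$ by \eqref{eqN}.
        The forcing $\mathbb P_\tail*j(\mathbb S)$ adds no subsets of $\theta$ over $M[G][H][c]$.
        Hence $N\in M[G][H][c]\s V[G][H][c]$.
        The set $\{X_\eta\mid\eta\in N\}$ is a fine ultrafilter on $\mathcal P(\mathcal P_\kappa\mu)^{V[G][H]}$.
        It is closed under intersections of sequences from $V[G][H]$ of length less than $\kappa$.

        Since $c$ was arbitrary, $\mathbb Q$ forces over $V[G][H]$ that such an ultrafilter exists.
        By Lemma~\ref{lS}(1), $\mathbb S$ adds no $\kappa$-sequences of ordinals to $V[G]$.
        Lemma~\ref{ldescend}, applied to $V[G]\s V[G][H]$, shows that $\kappa$ is $\mu$-strongly compact in $V[G][H]$.
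    \end{proof}

    \begin{claim}\label{clcohen}
        Let $\alpha\in A$ and $\tau:=\alpha^{+\omega}$.
        In $V[G][H]$ we have $\tau^{\omega}=\tau^+$ and $\mathrm B(\tau^+,\tau,\alpha)$.
    \end{claim}
    \begin{proof}
        Let $V_1$ be the extension by $\mathbb P_\alpha*\mathbb S(\alpha,A\cap\alpha)$ determined by $G$, and let $c_\alpha$ be the generic for $\Add(\alpha,\tau^{++})$ added at stage $\alpha$.
        In $V_1$, $\alpha$ is inaccessible and $2^\tau=\tau^+$.
        The passage to $V_1[c_\alpha]$ preserves cardinals and adds no countable sequences of ordinals.
        The remaining forcing, including $\mathbb S$, adds no subsets of $\tau^{++}$.
        So the cardinals from $\alpha$ to $\tau^{++}$ are the same in all these models, and $\tau^\omega=\tau^+$ in $V[G][H]$.

        Let $\mathcal E\in V[G][H]$ be a family of at most $\tau^+$ sets of size at least $\tau$.
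        After shrinking its members and applying a bijection, we may assume that they are subsets of $\tau^+$ of size $\tau$.
        Then $\mathcal E$ is coded by a subset of $\tau^+$, so $\mathcal E\in V_1[c_\alpha]$.
        By the $\alpha^+$-cc, $\mathcal E\in V_1[c_\alpha\restriction\beta]$ for some $\beta<\tau^{++}$.

        Define $g:\tau^+\rightarrow\alpha$ by $g(\xi):=(\bigcup c_\alpha)(\beta+\xi)$.
        This function is $\Add(\alpha,\tau^+)$-generic over $V_1[c_\alpha\restriction\beta]$.
        Conditions have size less than $\alpha$, and members of $\mathcal E$ have size $\tau$.
        By density, $g[E]=\alpha$ for every $E\in\mathcal E$.
    \end{proof}

    Work in $V[G][H]$.
    The set $I$ of Lemma~\ref{lcolour} has size at most $(\lambda^{<\kappa})^\lambda=2^\lambda=\lambda^+$.
    Fix an injection $e\mapsto\xi(e)$ from $I$ to $\lambda^+$ and a bijection $\pi:\omega\times\lambda\rightarrow\lambda$, and put
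    $$a(e):=\pi[f_{\xi(e)}].$$
    Then $a$ is injective and its values are countable subsets of $\lambda$.
    So $\nu(T)\le|T|^\omega<\kappa$ for every $T\in\pkl$, which is (a).

    For an infinite cardinal $\tau<\kappa$, put $\sigma_\tau:=\alpha$ if $\tau=\alpha^{+\omega}$ with $\alpha\in A$, and $\sigma_\tau:=\tau$ otherwise.
    If $\tau>|\gamma|^{+\omega}$ and $\gamma$ is infinite, then $\sigma_\tau>\gamma$. This gives (c).

    For (b), let $T\in\pkl$ have infinite size $\tau$.
    If $\tau=\alpha^{+\omega}$ with $\alpha\in A$, then Claim~\ref{clcohen} gives $\nu(T)\le\tau^\omega=\tau^+$ and $\mathrm B(\tau^+,\tau,\alpha)$.
    Otherwise Lemma~\ref{lS}(2), applied to $\pi^{-1}[T]$, gives $\nu(T)\le\tau$, and $\mathrm B(\tau,\tau,\tau)$ holds in $\zfc$.

    By Claim~\ref{clsc}, $\kappa$ is strongly compact, so Lemma~\ref{lcolour} yields the required $F$.
    Merging all its nonzero colours into one gives a counterexample to $\Part(\kappa,\lambda)$.
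\end{proof}

\begin{remark}
    $\gch$ can be forced while preserving a supercompact cardinal \cite{MenasGCH}.
    Hence a negative answer to Question~\ref{qpart} is consistent relative to one supercompact cardinal.
    The same model refutes the partition property for increasing $n$-tuples, for every $n\ge2$.
    Indeed, colour a tuple by applying $F$ to its first two entries, and note that in a cofinal set every increasing pair extends to an increasing $n$-tuple.
\end{remark}

\begin{remark}
    In our model $\gch$ holds at and above $\kappa$ and fails cofinally often below $\kappa$.
    Claim~\ref{clcohen} depends on these failures.
    We do not know the answer to Question~\ref{qpart} under full $\gch$.
\end{remark}

\end{document}
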